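\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{corol}[equation]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KD}{\mathcal{K}_{\mathcal{D}}}
\newcommand{\KN}{\mathcal{K}_{\mathcal{N}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\sd}{\vartriangle}
\newcommand{\dist}{{\rm dist}}

\title{Necessary and sufficient conditions for spectral stability estimates via the Lebesgue measure for higher order elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:} For elliptic operators of order $2m$ with measurable coefficients, under Dirichlet or Neumann boundary conditions, we characterize the rate at which an eigenvalue varies with the measure of the symmetric difference of the open sets. The rate is governed by the decreasing rearrangement of the derivatives of the eigenfunctions belonging to that eigenvalue on the unperturbed set. The results hold for every $m$ on Lipschitz open sets and on much rougher ones. We also prove a H\"older estimate for the whole spectrum with no assumption on the eigenfunctions.

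\vspace{11pt}
\noindent
{\bf Keywords:} Higher order elliptic operators, domain perturbation, stability of eigenvalues, non-smooth open sets, weak Lebesgue spaces.

\vspace{6pt}
\noindent
{\bf 2020 Mathematics Subject Classification:} 35P15, 35J40, 47A75, 46E35.

\section{Introduction}

Let $\Om$ be a bounded open set in $\R^N$, $N\ge2$, and let
\begin{equation}\label{op}
Hu=(-1)^m\sum_{|\alpha|=|\beta|=m}D^\alpha\left(A_{\alpha\beta}(x)D^\beta u\right)
\end{equation}
be a symmetric uniformly elliptic operator with bounded measurable coefficients, under homogeneous Dirichlet or Neumann conditions. We write $\lambda_1[\Om]\le\lambda_2[\Om]\le\dots$ for its eigenvalues and $\varphi_n[\Om]$ for corresponding orthonormal eigenfunctions. The question studied here is when an estimate such as
\begin{equation}\label{est}
|\lambda_n[\tO]-\lambda_n[\Om]|\le c\,|\Om\sd\tO|^{1-\frac2p},\qquad 2<p\le\infty,
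\end{equation}
holds for the open sets $\tO$ close to $\Om$ in measure.

Burenkov and Lamberti proved (\ref{est}) for $m=1$ in \cite{bl07,bl08} and for all $m$ in \cite{bl}. In \cite{bl} both sets belong to a class $C^{m-1,1}_M({\mathcal A})$, which means that their boundaries are graphs of uniformly $C^{m-1,1}$ functions in the charts of a fixed atlas. Moreover the eigenfunctions of both sets must be bounded in $W^{m,p}$, except in the Dirichlet case with $\tO\subset\Om$. The exponent $1$ is obtained there for sets of class $C^{2m}$ and coefficients of class $C^m$, and sharpness is shown by an example with $N=2$, $m=1$. To our knowledge these have remained the best estimates of this type for $m>1$.

For second order operators, Barbatis, Burenkov and Lamberti \cite{bbl} estimated resolvents and eigenfunctions under special deformations. Lemenant, Milakis and Spinolo \cite{lms} treated the Laplacian on Lipschitz and Reifenberg flat sets by means of the Hausdorff distance, which gives powers of $|\Om\sd\tO|$ not exceeding $1/N$. Rough outer perturbations are considered in \cite{cgi}, and Hadamard type asymptotics on non-smooth sets in \cite{koz,kt}.

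We work in a class of open sets defined by an exterior density condition in the Dirichlet case, and by an interior density condition and a Poincar\'e inequality in the Neumann case (Definition~\ref{class}). The class does not depend on $m$ and contains the uniformly Lipschitz sets. In Corollary~\ref{weak} we prove that (\ref{est}) holds in this class as soon as
\begin{equation}\label{cond}
D^\alpha\varphi\in L^{p,\infty}(\Om),\quad|\alpha|\le m,\quad\mbox{for the eigenfunctions $\varphi$ of }\lambda_n[\Om].
\end{equation}
Here $L^{p,\infty}$ is weak $L^p$, and $L^{\infty,\infty}=L^\infty$. Nothing is assumed about the other eigenfunctions of $\Om$, or about those of $\tO$.

Condition (\ref{cond}) is also necessary. More precisely, let $\Om$ be Lipschitz and the coefficients H\"older continuous. Then (\ref{est}) holds for all the indices of a given eigenvalue \emph{if and only if} (\ref{cond}) holds, and for the necessity it is enough to test with small Lipschitz deformations of $\Om$ (Corollary~\ref{iff}). This is a special case of Theorem~\ref{char}, which gives a necessary and sufficient condition for every concave modulus of continuity, for measurable coefficients, and for every open set in our classes.

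Two further results require no assumption on the eigenfunctions. By Theorem~\ref{unif} there is always an exponent $\gamma>0$ such that
\begin{equation}\label{introunif}
\sup_{n}\left|\frac1{1+\lambda_n[\tO]}-\frac1{1+\lambda_n[\Om]}\right|\le C|\Om\sd\tO|^\gamma .
\end{equation}
By Theorem~\ref{smooth}, (\ref{est}) holds with exponent $1$ for every $m$ if $\Om$ is of class $C^{1,\eta}$ and the coefficients are H\"older continuous, while $\tO$ may be rough.

We keep from \cite{bl07,bl} the idea of a transition operator which changes a function only on a set of measure $O(|\Om\sd\tO|)$. In \cite{bl} it is built from changes of variables, and this is the reason for the $C^{m-1,1}$ assumption. We use instead a cut-off on Whitney cubes selected by a maximal function in the Dirichlet case, and an extension in the manner of Jones \cite{jones} and Shvartsman \cite{shv} in the Neumann case. Cut-offs controlled by the energy near the boundary appear in \cite{lms}. The fact that the error in an eigenvalue is quadratic in the residual of an approximate eigenfunction is classical, see \cite{koz,kt} for domain perturbation. Reverse H\"older inequalities were applied to spectral convergence by Taylor \cite{taylor}. For the Dirichlet Laplacian, regularity of eigenfunctions is deduced from a stability property of optimal sets in \cite{bmpv}, which is in the spirit of our converse.

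We do not compute the best exponent valid on all Lipschitz sets for a given operator. Theorem~\ref{char} shows that this is equivalent to a regularity problem for the eigenfunctions. Nor do we track the dependence of the constant in (\ref{est}) on $n$.

\section{Preliminaries and notation}

All functions are real-valued. The coefficients $A_{\alpha\beta}=A_{\beta\alpha}$ are measurable on $\R^N$, and for some $\theta\ge1$
$$
\theta^{-1}|\xi|^2\le\sum_{|\alpha|=|\beta|=m}A_{\alpha\beta}(x)\xi_\alpha\xi_\beta\le\theta|\xi|^2
$$
for all $x$ and $\xi$. We set $V(\Om)=W^{m,2}_0(\Om)$ in the Dirichlet case and $V(\Om)=W^{m,2}(\Om)$ in the Neumann case. For $u\in V(\Om)$, each derivative $D^\alpha u$ with $|\alpha|\le m$ is extended by zero outside $\Om$, and
$$
|u|_k=\Big(\sum_{|\alpha|\le k}|D^\alpha u|^2\Big)^{1/2},\qquad\nabla^ku=(D^\alpha u)_{|\alpha|=k}.
$$
We say that $u=v$ \emph{off} $F$ if $D^\alpha u=D^\alpha v$ a.e.\ in $\R^N\setminus F$ for all $|\alpha|\le m$. The norm of $L^p(\R^N)$ is $\|\cdot\|_p$, and $(\cdot,\cdot)$ is the scalar product of $L^2(\R^N)$. We put
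$$
Q(u,v)=\int_{\R^N}\sum_{|\alpha|=|\beta|=m}A_{\alpha\beta}D^\alpha uD^\beta v\,dx,\qquad a(u,v)=Q(u,v)+(u,v),
$$
$Q(u)=Q(u,u)$ and $\|u\|_a^2=a(u,u)$. For any open set of finite measure,
$$
\lambda_n[\Om]=\inf_{\substack{{\mathcal L}\subset V(\Om)\\ \dim{\mathcal L}=n}}\ \sup_{0\ne u\in{\mathcal L}}\frac{Q(u)}{\|u\|_2^2}.
$$
These are the eigenvalues of (\ref{op}) whenever $V(\Om)\subset L^2(\Om)$ is compact. For $f\in L^2(\R^N)$, the function $Rf\in V(\Om)$ is defined by $a(Rf,v)=(f,v)$ for all $v\in V(\Om)$. We abbreviate $V=V(\Om)$, $\lambda_n=\lambda_n[\Om]$, $\varphi_n=\varphi_n[\Om]$, and a tilde marks the same objects for $\tO$. The mean value of $f$ on $G$ is $\av fG$, and $\M$ is the uncentred Hardy--Littlewood maximal operator.

\begin{defn}\label{class}
Let $0<\kappa<1$ and let $\Om\subset B(0,1/\kappa)$ be a non-empty open set. We write $\Om\in\KD(\kappa)$ if
\begin{equation}\label{D}
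|B\setminus\Om|\ge\kappa|B|
\end{equation}
for all balls $B=B(x,r)$ with $x\notin\Om$, $r\le\kappa$. We write $\Om\in\KN(\kappa)$ if
\begin{equation}\label{N}
|\Om\cap B|\ge\kappa|B|,\qquad\int_{\Om\cap B}|f-\av f{\Om\cap B}|\le\frac r\kappa\int_{\Om\cap\kappa^{-1}B}|\nabla f|
\end{equation}
for all $B=B(x,r)$ with $x\in\Om$, $r\le\kappa$, and all $f\in W^{1,1}(\Om)$.

The symbol $\K(\kappa)$ stands for $\KD(\kappa)$ in the Dirichlet case and for $\KN(\kappa)$ in the Neumann case. A pair $(\Om,\tO)$ is called admissible if $\Om\in\K(\kappa)$, $|\Om\sd\tO|\le1$, and either $\tO\in\K(\kappa)$ or, in the Dirichlet case, $\tO$ is an arbitrary open set containing $\Om$.
\end{defn}

The classes grow as $\kappa$ decreases. Since $\Om$ is bounded, (\ref{D}) extends to all $r>0$ with a smaller constant. Conditions (\ref{D}) and (\ref{N}) hold for a half-space and are preserved by bi-Lipschitz maps, up to a change of $\kappa$. Hence each of the classes $C^{0,1}_M({\mathcal A})$ and $C^{m-1,1}_M({\mathcal A})$ of \cite{bl} is contained in $\KD(\kappa)\cap\KN(\kappa)$ for some $\kappa$. Bounded uniform domains also satisfy (\ref{N}), see \cite{bs}.

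Unless otherwise stated, $C$ denotes constants depending only on $N,m,\theta,\kappa$. A subscript indicates dependence on a further parameter.

We use the Whitney cubes of an open set $\Om$ as in \cite[Ch.~VI]{stein}. They are closed dyadic cubes $K$, of side $\ell_K$, with ${\rm diam}\,K\le\dist(K,\R^N\setminus\Om)\le4\,{\rm diam}\,K$. The cubes $\frac65K$ lie in $\Om$ and have bounded overlap. There is a partition of unity $\psi_K\in C_c^\infty(\frac98K)$ on $\Om$ with $|\nabla^j\psi_K|\le C\ell_K^{-j}$ for $j\le m$. We define
$$
\W h=\av{h^2}K^{1/2}\ \mbox{ on each Whitney cube $K$ of }\Om,\qquad\W h=0\ \mbox{ outside }\Om.
$$
For $h\in L^2(\R^N)$ with decreasing rearrangement $h^*$ we set
$$
\omega(h,t)=\sup_{|G|\le t}\int_Gh^2\,dx=\int_0^th^*(s)^2\,ds.
$$
This function is concave and non-decreasing in $t$, so $\omega(h,Lt)\le L\,\omega(h,t)$ for $L\ge1$. Its square root is a seminorm in $h$. If $2<p\le\infty$, then $\omega(h,t)\le C_p\|h\|^2_{L^{p,\infty}}t^{1-2/p}$. Conversely, if $\omega(h,t)=O(t^{1-2/p})$ as $t\to0$ and $h$ has bounded support, then $h\in L^{p,\infty}$, because $t\,h^*(t)^2\le\omega(h,t)$.

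Our estimates are expressed through the quantity
\begin{equation}\label{modulus}
\omega_\Om(u,t)=\left\{\begin{array}{ll}\omega(\W|u|_m,t)&\mbox{in the Dirichlet case,}\\[2pt]\omega(|u|_m,t)&\mbox{in the Neumann case.}\end{array}\right.
\end{equation}

\begin{lem}\label{basic}
Let $\Om$ be an open set of finite measure and let $h\in L^2(\R^N)$ vanish outside $\Om$.
\begin{itemize}
\item[(i)] $\omega(\W h,t)\le\omega(h,t)$ and $\omega(\M h,t)\le C\omega(h,t)$.
\item[(ii)] If a ball or a cube $B$ is not contained in $\Om$, then the Whitney cubes of $\Om$ meeting $B$ lie in $CB$, and $\av{|h|}B\le C\,\M\W h(x)$ for $x\in B$.
\item[(iii)] If $\Om\subset B(0,1/\kappa)$ and $\tO\in\KD(\kappa)$, then the Whitney cubes of $\Om$ not contained in $\tO$ have total measure at most $C|\Om\setminus\tO|$.
\end{itemize}
\end{lem}

{\bf Proof.} (i) We have $\int_G(\W h)^2=\int h^2g$, where $g=|G\cap K|/|K|$ on $K$. Since $0\le g\le1$ and $\int g\le|G|$, the first inequality follows. For the second, let $s=h^*(t)$. Then $\M h\le s+\M(h\chi_{\{|h|>s\}})$, so $\omega(\M h,t)\le2s^2t+C\int_{|h|>s}h^2\le C\omega(h,t)$.

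(ii) Such cubes have diameter at most ${\rm diam}\,B$, and $\int_K|h|\le\int_K\W h$.

(iii) For such a cube (\ref{D}) gives $|K|\le C|\frac65K\setminus\tO|$. Now sum, using the bounded overlap. \hfill$\Box$

\section{Transition operators for rough open sets}

This section is devoted to the following construction.

\begin{thm}\label{trans}
Let $(\Om,\tO)$ be admissible and $t=|\Om\sd\tO|$. There exist a set $F$ with $|F|\le Ct$ and linear maps $T:V\to\tilde V$, $S:\tilde V\to V$ such that, for all $u\in V$ and $v\in\tilde V$, we have $Tu=u$ and $Sv=v$ off $F$, and
\begin{equation}\label{TS}
\int_F\left(|u|_m^2+|Tu|_m^2\right)\le C\omega_\Om(u,t),\qquad\int_F\left(|v|_m^2+|Sv|_m^2\right)\le C\|v\|_a^2 .
\end{equation}
In the Neumann case, if in addition $\tO\in\KD(\kappa)$, then $\omega_\Om(u,t)$ may be replaced by $\omega(\W|u|_m,t)$.
\end{thm}

We shall repeatedly use the following form of the Poincar\'e inequality. If $B$ is a ball or a cube of diameter $r$, and $u\in W^{m,2}(B)$ vanishes on a fixed proportion of $B$, then
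\begin{equation}\label{poinc}
\|\nabla^ju\|_{L^2(B)}\le Cr^{m-j}\|\nabla^mu\|_{L^2(B)},\qquad j\le m.
\end{equation}

\begin{lem}\label{cut}
Let $\Om_1$ be an open set of finite measure, $\Om_2\in\KD(\kappa)$ and $s=|\Om_1\setminus\Om_2|\le1$. There exist a set $F$ with $|F|\le Cs$ and a linear map $T:W^{m,2}_0(\Om_1)\to W^{m,2}_0(\Om_2)$ such that $Tu=u$ off $F$ and $\int_F|Tu|_m^2\le C\int_F|u|_m^2$. For $i=1,2$, the Whitney cubes of $\Om_i$ meeting $F$ have total measure at most $Cs$.
\end{lem}

{\bf Proof.} Let $G=\Om_1\setminus\Om_2$ and $O=\{\M\chi_G>\vartheta\}$, where $\vartheta\in(0,1)$ is fixed below. The set $O$ is open, contains almost all of $G$, and $|O|\le Cs/\vartheta$. Let ${\mathcal F}$ be the family of those Whitney cubes $K$ of $O$ for which $\frac98K\not\subset\Om_2$.

Let $K\in{\mathcal F}$. By (\ref{D}), $|\frac65K\setminus\Om_2|\ge2c_0|K|$ with $c_0=c_0(N,\kappa)>0$. On the other hand, $\frac65K$ lies in a ball of comparable size which is not contained in $O$, so $|\frac65K\cap G|\le C\vartheta|K|$. We fix $\vartheta$ so that $C\vartheta\le c_0$. Then
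\begin{equation}\label{both}
|\tfrac65K\setminus(\Om_1\cup\Om_2)|\ge c_0|K|,\qquad K\in{\mathcal F}.
\end{equation}
We define
$$
F=\bigcup_{K\in{\mathcal F}}\tfrac65K,\qquad Tu=u-\sum_{K\in{\mathcal F}}\psi_Ku .
$$
By (\ref{both}), (\ref{poinc}) and $\ell_K\le C$, we have $\|\psi_Ku\|_{W^{m,2}}\le C\|\nabla^mu\|_{L^2(\frac65K)}$. By the bounded overlap the series converges in $W^{m,2}(\R^N)$, and the norm of its sum is at most $C\|\nabla^mu\|_{L^2(F)}$. The statement on the Whitney cubes of $\Om_i$ follows from (\ref{both}) and Lemma~\ref{basic}~(ii).

It remains to check that $w=Tu$ belongs to $W^{m,2}_0(\Om_2)$. On $O\setminus\Om_2$ we have $\sum_{K\in{\mathcal F}}\psi_K=1$, and $u=0$ a.e.\ outside $O\cup\Om_2$. Hence $w=0$ a.e.\ outside $\Om_2$. Let $d=\dist(\cdot,\R^N\setminus\Om_2)$. Choose smooth functions $\zeta_\epsilon$, equal to $0$ for $d\le\epsilon$ and to $1$ for $d\ge2\epsilon$, with $|\nabla^j\zeta_\epsilon|\le C\epsilon^{-j}$. Cover $\{d\le2\epsilon\}$ by balls of radius $C\epsilon$ centred outside $\Om_2$, with bounded overlap. By (\ref{D}) and (\ref{poinc}),
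$$
\|w-\zeta_\epsilon w\|_{W^{m,2}}\le C\|\nabla^mw\|_{L^2(\{0<d<C\epsilon\})}\to0 ,
$$
and $\zeta_\epsilon w$ has compact support in $\Om_2$. \hfill$\Box$\\

The next lemma is a variant of the extension theorems of \cite{jones,shv}. We give a proof because we need the pointwise bounds.

\begin{lem}\label{ext}
Let $\Om\in\KN(\kappa)$. There is a linear extension operator $E:W^{m,2}(\Om)\to W^{m,2}_0(B(0,C))$ such that
\begin{equation}\label{extpt}
|Eu|_m(x)\le C\av{|u|_m}{B(x,C\dist(x,\Om))}\quad\mbox{for a.e. }x\notin\Om .
\end{equation}
In particular $|Eu|_m\le C\M|u|_m$ a.e.\ in $\R^N$. Moreover, for $0<r\le1/C$ and a.e.\ in $\Om$,
\begin{eqnarray}
|u|_{m-1}&\le&C_r\|u\|_2+Cr\,\M|u|_m,\label{int1}\\
\W|u|_{m-1}&\le&C_r\|u\|_a+Cr\,\M\W|u|_m.\label{int2}
\end{eqnarray}
\end{lem}

{\bf Proof.} {\it Step 1.} For $B=B(x,r)$ with $x\in\Om$, let $P_B$ be the polynomial of degree less than $m$ such that $D^\alpha(u-P_B)$ has mean value zero on $\Om\cap B$ for all $|\alpha|<m$. It depends linearly on $u$. Let $L\ge1$ and $r\le1/C_L$. If $f$ has mean value zero on $\Om\cap B$, then (\ref{N}) gives $\int_{\Om\cap LB}|f|\le C_Lr\int_{\Om\cap\kappa^{-1}LB}|\nabla f|$. By iteration,
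\begin{equation}\label{P1}
\int_{\Om\cap LB}|D^\alpha(u-P_B)|\le C_Lr^{m-|\alpha|}\int_{C_LB}|\nabla^mu|,\qquad|\alpha|\le m.
\end{equation}
Since $|\Om\cap B|\ge\kappa|B|$, every polynomial $P$ of degree less than $m$ satisfies
\begin{equation}\label{P2}
\sup_{LB}|D^\alpha P|\le C_Lr^{-|\alpha|}\av{|P|}{\Om\cap B}.
\end{equation}

{\it Step 2.} For $\epsilon=2^{-k}$ we tile $\R^N$ by the Whitney cubes of $\R^N\setminus\overline\Om$ of side at least $\epsilon$, together with the remaining dyadic cubes of side $\epsilon$. Touching cubes have comparable sides, and $\dist(K,\Om)\le C\ell_K$ for each of them. Let $\psi_K$ be the associated partition of unity. For every dyadic cube fix $x_K\in\Om$ with $\dist(x_K,K)\le\dist(\Om,K)+\ell_K$, and put $B_K=B(x_K,\ell_K)$. Let $r_1=1/C$ be small. We set $P_K=P_{B_K}$ if $\ell_K\le r_1$, $P_K=0$ otherwise, and $E_\epsilon u=\sum_K\psi_KP_K$.

If $K'$ touches or equals $K$, then (\ref{P1}) and (\ref{P2}) give, for $|\alpha|\le m$,
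$$
\sup_K|D^\alpha P_{K'}|\le C\av{|u|_m}{CB_K},\qquad\sup_K|D^\alpha(P_{K'}-P_K)|\le C\ell_K^{m-|\alpha|}\av{|u|_m}{CB_K}.
$$
(If one of the two sides exceeds $r_1$, the second bound follows from the first.) On $K$ we have $E_\epsilon u=P_K+\sum_{K'}\psi_{K'}(P_{K'}-P_K)$. Therefore
$$
|E_\epsilon u|_m\le C\av{|u|_m}{CB_K}\le C\M|u|_m\quad\mbox{on }K,
$$
and $E_\epsilon u$ is bounded in $W^{m,2}_0(B(0,C))$. By (\ref{P1}), $E_\epsilon u\to u$ in $L^1(\Om)$. Near any point outside $\overline\Om$, $E_\epsilon u$ is independent of $\epsilon$ for small $\epsilon$. Finally $|\partial\Om|=0$, since by (\ref{N}) the set $\partial\Om$ has no point of density. Hence $E_\epsilon u$ converges weakly to an extension $Eu$ satisfying (\ref{extpt}).

{\it Step 3.} Let $x\in\Om$, $|\alpha|<m$ and $B_i=B(x,2^{-i}r)$. The mean value of $D^\alpha u$ on $\Om\cap B_0$ equals that of $D^\alpha P_{B_0}$, which we estimate by (\ref{P2}) and (\ref{P1}). Comparing consecutive mean values by (\ref{N}), we get
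\begin{equation}\label{tele}
|\av{D^\alpha u}{\Om\cap B_k}|\le C_r\|u\|_2+C\sum_{i=0}^k2^{-i}r\av{|u|_m}{CB_i}.
\end{equation}
Letting $k\to\infty$ gives (\ref{int1}). Taking $L^2$ norms in (\ref{int1}) with $r$ small, we obtain
\begin{equation}\label{coerc}
\||u|_m\|_2\le C\|u\|_a .
\end{equation}
Now let $x$ lie in a Whitney cube $K$ of $\Om$. If $\ell_K\ge r/C$, then (\ref{int2}) follows from (\ref{coerc}). Otherwise choose $k$ such that $B_k\supset K$, $B_k\not\subset\Om$ and $|B_k|\le C|K|$. By Lemma~\ref{basic}~(ii), every mean value on the right of (\ref{tele}) is at most $C\M\W|u|_m(x)$. By (\ref{N}), the same bound for (\ref{tele}) then holds with $\av{D^\alpha u}K$ on the left. The Poincar\'e inequality on $K$ gives $\W(D^\alpha u)\le|\av{D^\alpha u}K|+C\ell_K\W|u|_m$ on $K$, and (\ref{int2}) follows. \hfill$\Box$\\

In the Dirichlet case $E$ denotes the extension by zero, and (\ref{coerc}) holds for any open set. Thus, for both members of an admissible pair, the embedding $V\subset L^2$ is compact and
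\begin{equation}\label{sob}
\|u\|_p\le C_p\|u\|_a\qquad\mbox{if }\ 2<p<\infty,\quad\frac1p\ge\frac12-\frac mN .
\end{equation}
Moreover, if $\Om\in\K(\kappa)$, then at most $C_\Lambda$ eigenvalues lie in $[0,\Lambda]$. Indeed, $E$ maps the span of their eigenfunctions injectively onto a subspace of $W^{m,2}_0(B(0,C))$ on which $\|w\|^2_{W^{m,2}}\le C(1+\Lambda)\|w\|_2^2$.\\

{\bf Proof of Theorem~\ref{trans}.} In the Dirichlet case we obtain $T$ and $S$ from Lemma~\ref{cut}, applied to $(\Om,\tO)$ and to $(\tO,\Om)$. If $\tO\supset\Om$ we take the inclusion for $T$. Let $F$ be the union of the sets given by the lemma. Then $F\cap\Om$ is covered by Whitney cubes of $\Om$ of total measure at most $Ct$, so $\int_F|u|_m^2\le C\omega(\W|u|_m,t)$. This gives (\ref{TS}).

In the Neumann case we take $F=\Om\sd\tO$, $Tu=(Eu)|_{\tO}$ and $Sv=(\tilde Ev)|_\Om$. Then (\ref{TS}) follows from Lemmas~\ref{ext} and \ref{basic}~(i). For the last statement, we use Lemma~\ref{basic}~(iii) on $\Om\setminus\tO$. On $\tO\setminus\Om$ we use $|Eu|_m\le C\M\W|u|_m$, which follows from (\ref{extpt}) and Lemma~\ref{basic}~(ii). \hfill$\Box$

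\section{Estimates for the variation of the eigenvalues}

Everything in this section applies to both boundary conditions. For an admissible pair we write $t=|\Om\sd\tO|$, and $F,T,S$ are as in Theorem~\ref{trans}. By (\ref{TS}),
\begin{equation}\label{diag}
|Q(Tu)-Q(u)|+\big|\|Tu\|_2^2-\|u\|_2^2\big|\le C\omega_\Om(u,t),
\end{equation}
\begin{equation}\label{offdiag}
|Q(Tu,v)-Q(u,Sv)|+|(Tu,v)-(u,Sv)|\le C\omega_\Om(u,t)^{1/2}\|v\|_a,
\end{equation}
because in each difference the integrands agree outside $F$.

We begin with an estimate of Meyers type, proved by the usual reverse H\"older argument.

\begin{lem}\label{meyers}
There is $p_0>2$, depending only on $N,m,\theta,\kappa$, such that $\||Rf|_m\|_{p_0}\le C\|f\|_2$ for all $\Om\in\K(\kappa)$ and $f\in L^2(\R^N)$.
\end{lem}

{\bf Proof.} Let $u=Rf$, $U=Eu$, $h=|u|_m$ and $g=f-u$, so that $Q(u,v)=(g,v)$ for $v\in V$. Put $q=2N/(N+1)$. Its Sobolev exponent coincides with its conjugate exponent $q'>2$. Let $B$ be a ball of radius $r\le1/3$ which meets $\Om$. By (\ref{extpt}) and the maximal theorem,
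\begin{equation}\label{loc}
\av{|U|_m^q}{3B}\le C\av{h^q}{LB}
\end{equation}
for some $L=L(N,m,\kappa)\ge3$.

In the Dirichlet case with $2B\not\subset\Om$, the function $U$ vanishes on a fixed proportion of $3B$, and we put $P=0$. In all other cases let $P$ be the polynomial of degree less than $m$ such that $D^\alpha(U-P)$ has mean value zero on $3B$ for $|\alpha|<m$. By the Sobolev--Poincar\'e inequality,
$$
\av{|\nabla^j(U-P)|^{q'}}{3B}^{1/q'}\le Cr^{m-j}\av{|\nabla^mU|^q}{3B}^{1/q},\qquad j<m.
$$
Let $\zeta\in C_c^\infty(2B)$ be a standard non-negative cut-off equal to $1$ on $B$. Testing the equation with $\zeta(u-P)\in V$ and using H\"older's inequality and (\ref{loc}), we get
$$
\av{|\nabla^mu|^2}B\le C\left(\av{h^q}{LB}^{1/q}+r^m\av{|g|^q}{2B}^{1/q}\right)\av{h^q}{LB}^{1/q}.
$$
Also $\av{|u|^2_{m-1}}B\le C\av{h^q}{LB}^{2/q}$, by the Sobolev inequality and (\ref{loc}).

Let $k(x)=|x|^{1-N}\chi_{\{|x|\le1\}}$ and $G=(k*|g|^q)^{1/q}$. Then $r^m\av{|g|^q}{2B}^{1/q}\le CG$ on $B$. By Young's inequality, $\|G\|_p\le C\|g\|_2\le C\|f\|_2$ for all $p$ in some interval $[2,p_1]$ with $p_1>2$. We have shown that
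$$
\av{h^2}B\le C\av{h^q}{LB}^{2/q}+C\av{G^2}B
$$
for all balls of radius at most $1/3$, the inequality being trivial if $B\cap\Om=\emptyset$. By Gehring's lemma in the form of Giaquinta and Modica \cite[Ch.~V]{gia}, such an inequality with $q<2$ implies $\|h\|_{p_0}\le C(\|h\|_2+\|G\|_{p_0})$ for some $p_0\in(2,p_1]$ depending only on the constants in it. \hfill$\Box$\\

Decreasing $p_0$, we may assume that (\ref{sob}) holds for $p=p_0$. We put $\gamma=1-2/p_0$. Since $\varphi_j=(1+\lambda_j)R\varphi_j$,
\begin{equation}\label{small}
\omega_\Om(Rf,t)\le Ct^\gamma\|f\|_2^2,\qquad\omega_\Om(\varphi_j,t)\le C(1+\lambda_j)^2t^\gamma .
\end{equation}

\begin{thm}\label{unif}
Inequality (\ref{introunif}) holds for all admissible pairs. More generally, if $p$ is as in (\ref{sob}) and $\||Rf|_m\|_p\le B\|f\|_2$ for all $f$, then
$$
\sup_n\left|\frac1{1+\tilde\lambda_n}-\frac1{1+\lambda_n}\right|\le C_p(1+B^2)\,t^{1-\frac2p}.
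$$
\end{thm}

{\bf Proof.} By Lemma~\ref{meyers} it suffices to prove the second statement. In this proof $C$ may depend on $p$, and $\tau=(1+B)t^{1/2-1/p}$. We equip $V$ and $\tilde V$ with the scalar product $a$, and denote by $\iota$ and $\tilde\iota$ their embeddings in $L^2(\R^N)$. The numbers $(1+\lambda_n)^{-1}$ are the squares of the singular values of $\iota$, and likewise for $\tilde\iota$. We compare both operators with $\jmath=\tilde\iota\,T$.

By (\ref{sob}) and H\"older's inequality, $\|u\|_{L^2(F)}\le C\tau\|u\|_a$ for all $u$ in $V$ or in $\tilde V$. Since $T$ is bounded and $Tu=u$ off $F$, it follows that
\begin{equation}\label{jj}
\|\jmath-\iota\|\le C\tau,\qquad\|\jmath^*\jmath-\iota^*\iota\|\le C\tau^2 .
\end{equation}

Let $\|f\|_2=1$, $u=\jmath^*f$ and $\tilde u=\tilde\iota^*f$. Since $\iota^*f=Rf$, (\ref{jj}) gives $\|u-Rf\|_a\le C\tau$. Hence $\omega_\Om(u,t)\le C\tau^2$. Put $w=\tilde u-Tu$. For $v\in\tilde V$ we have $a(\tilde u,v)=(f,v)$ and $a(u,Sv)=(f,TSv)$, so
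$$
a(w,v)=(f,v-TSv)+a(u,Sv)-a(Tu,v).
$$
Since $TSv=v$ off $F$, (\ref{offdiag}) shows that the right-hand side is at most $C\tau\|v\|_a$. Thus $\|w\|_a\le C\tau$. Furthermore $a(\tilde u,Tu)=(f,Tu)=\|u\|_a^2$, and therefore
$$
\|\tilde u\|_a^2-\|u\|_a^2=\|w\|_a^2+\|u\|_a^2-\|Tu\|_a^2 .
$$
By (\ref{diag}) the right-hand side is at most $C\tau^2$ in absolute value. The left-hand side equals $((\tilde\iota\tilde\iota^*-\jmath\jmath^*)f,f)$. Hence $\|\tilde\iota\tilde\iota^*-\jmath\jmath^*\|\le C\tau^2$. The theorem follows from this, (\ref{jj}) and the Min-Max Principle, since $\jmath^*\jmath$ and $\jmath\jmath^*$ have the same non-zero eigenvalues. \hfill$\Box$\\

We come to the main estimate.

\begin{thm}\label{main}
Let $\Om\in\K(\kappa)$, $J=\{n_1,\dots,n_2\}$, $\Lambda\ge\lambda_{n_2}$ and $\delta>0$. Assume that $|\lambda_i-\lambda_j|\ge\delta$ for all $i\notin J$, $j\in J$. There exists $c>0$, depending only on $N,m,\theta,\kappa,\Lambda,\delta$, such that
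\begin{equation}\label{mainest}
\max_{j\in J}|\lambda_j[\tO]-\lambda_j[\Om]|\le c\,\max_{j\in J}\omega_\Om\big(\varphi_j[\Om],|\Om\sd\tO|\big)
\end{equation}
for all admissible pairs $(\Om,\tO)$ with $|\Om\sd\tO|<c^{-1}$.

In the Neumann case, if also $\tO\in\KD(\kappa)$, then $\omega_\Om(\varphi_j,\cdot)$ may be replaced by $\omega(\W|\varphi_j|_m,\cdot)$.
\end{thm}

{\bf Proof.} Let $\omega=\max_{j\in J}\omega_\Om(\varphi_j,t)$. Recall that $n_2\le C_\Lambda$, and that $\omega\le ct^\gamma$ by (\ref{small}). Let $X$ and $\tilde X$ be the spans of the $\varphi_j$ and of the $\tilde\varphi_j$ with $j\in J$. Let $\tilde P$ be the spectral projection onto $\tilde X$, and put $b_j(u,v)=Q(u,v)-\lambda_j(u,v)$.

By Theorem~\ref{unif}, for $t<c^{-1}$ we have
\begin{equation}\label{gap}
|\tilde\lambda_i-\lambda_j|\ge c^{-1}(1+\tilde\lambda_i),\qquad i\notin J,\ j\in J,
\end{equation}
and $\tilde\lambda_i-\lambda_j$ has the sign of $i-j$. Let $y\in\tilde V$ and $y-\tilde Py=\sum_{i\notin J}y_i\tilde\varphi_i$. Taking $v=\sum_{i\notin J}{\rm sgn}(i-j)y_i\tilde\varphi_i$, we get $b_j(y,v)=\sum_{i\notin J}|\tilde\lambda_i-\lambda_j|y_i^2$ and $\|v\|_a=\|y-\tilde Py\|_a$. Hence
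\begin{equation}\label{resid}
\|y-\tilde Py\|_a\le c\sup\{|b_j(y,v)|:\ v\in\tilde V,\ \|v\|_a=1\}.
\end{equation}

Since $b_j(\varphi_j,Sv)=0$, (\ref{offdiag}) gives $|b_j(T\varphi_j,v)|\le c\,\omega^{1/2}\|v\|_a$. By (\ref{resid}) and linearity,
$$
\|Tu-\tilde PTu\|_a^2\le c\,\omega\qquad\mbox{for }u\in X,\ \|u\|_2=1.
$$
The functions $\tilde PTu$ and $Tu-\tilde PTu$ are orthogonal both in $L^2$ and with respect to $Q$. Together with (\ref{diag}) this yields
$$
|Q(\tilde PTu)-Q(u)|+\big|\|\tilde PTu\|_2^2-1\big|\le c\,\omega .
$$
Thus, for small $t$, $\tilde PT$ is an isomorphism of $X$ onto $\tilde X$ which changes Rayleigh quotients by at most $c\,\omega$. The Min-Max Principle in $X$ and $\tilde X$ gives (\ref{mainest}). The last statement follows in the same way from the last statement of Theorem~\ref{trans}. \hfill$\Box$

\begin{corol}\label{weak}
Let $\Om\in\K(\kappa)$, $n\in{\mathbb N}$ and $2<p\le\infty$. If (\ref{cond}) holds, then there exists $c>0$ such that (\ref{est}) holds for all admissible pairs $(\Om,\tO)$ with $|\Om\sd\tO|<c^{-1}$.

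If $\||\varphi_j|_m\|_{L^{p,\infty}}\le B$ whenever $\lambda_j\le\lambda_n+1$, then $c$ depends only on $N,m,\theta,\kappa,p,B$ and an upper bound for $\lambda_n$.
\end{corol}

{\bf Proof.} For the first statement take $J=\{j:\lambda_j=\lambda_n\}$. For the second, let $k$ be the number of eigenvalues not exceeding $\lambda_n+1$, which is bounded in terms of $\lambda_n$. There is $n_2\in\{n,\dots,k\}$ with $\lambda_{n_2+1}-\lambda_{n_2}\ge1/k$, and we take $J=\{1,\dots,n_2\}$. \hfill$\Box$\\

For each boundary condition, one half of the estimate needs no assumption at all on $\tO$.

\begin{corol}\label{oneside}
Let $\Om\in\K(\kappa)$, let $\tO$ be an open set of finite measure, and let $t=|\Om\sd\tO|$.
\begin{itemize}
\item[(i)] In the Dirichlet case, with $J$ and $c$ as in Theorem~\ref{main}, if $n\in J$ and $|\tO\setminus\Om|<c^{-1}$, then
$\tilde\lambda_n\ge\lambda_n-c\max_{j\in J}\omega_\Om(\varphi_j,|\tO\setminus\Om|)$.
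\item[(ii)] In the Neumann case, and also in the Dirichlet case if $\tO\in\KD(\kappa)$, we have
$\tilde\lambda_n\le\lambda_n+c\max_{j\le n}\omega_\Om(\varphi_j,t)$ for $t<c^{-1}$. Here $c$ depends only on $N,m,\theta,\kappa$ and an upper bound for $\lambda_n$.
\end{itemize}
\end{corol}

{\bf Proof.} (i) We have $\lambda_n[\tO]\ge\lambda_n[\tO\cup\Om]$, and $(\Om,\tO\cup\Om)$ is admissible.

(ii) In the Neumann case the definition of $T$ and the proof of (\ref{diag}) use no property of $\tO$. In both cases we apply the Min-Max Principle to the image under $T$ of the span of $\varphi_1,\dots,\varphi_n$, using (\ref{diag}) and (\ref{small}). \hfill$\Box$\\

Statement (ii) contains \cite[Thm.~4.1]{bl}, with the same kind of dependence of the constant on $\varphi_1,\dots,\varphi_n$.

\section{Necessity of the conditions on the eigenfunctions}

In this section $\Om\in\K(\kappa)$ and an eigenvalue $\lambda$ of $\Om$ are fixed. We put
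$$
J=\{j:\lambda_j[\Om]=\lambda\},\qquad\Delta[\tO]=\max_{j\in J}|\lambda_j[\tO]-\lambda|.
$$
Let $\sigma$ be a concave non-decreasing function on $[0,\infty)$ with $\sigma(0)=0$ and $\sigma(t)>0$ for $t>0$. We say that $\lambda$ is \emph{$\sigma$-stable} in a family ${\mathfrak F}$ of open sets if, for some $c>0$,
$$
\Delta[\tO]\le c\,\sigma(|\Om\sd\tO|)\qquad\mbox{for all }\tO\in{\mathfrak F}\mbox{ with }|\Om\sd\tO|<c^{-1}.
$$
If $\Om$ is Lipschitz and $0<\epsilon\le1/2$, we denote by ${\mathfrak F}_\epsilon$ the family of the Lipschitz open sets $\Phi(\Om)\subset\Om$, where $\Phi:\R^N\to\R^N$ and both the supremum and the Lipschitz constant of $\Phi-{\rm Id}$ are at most $\epsilon$.

\begin{thm}\label{char}
The following statements hold for measurable coefficients and for both boundary conditions.
\begin{itemize}
\item[(i)] $\lambda$ is $\sigma$-stable in $\K(\kappa')$ for every $\kappa'\in(0,\kappa]$ if and only if $\omega_\Om(\varphi,t)=O(\sigma(t))$ as $t\to0$ for every eigenfunction $\varphi$ of $\lambda$.
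\item[(ii)] If $\Om$ is Lipschitz and $0<\epsilon\le1/2$, the following are equivalent:
\begin{itemize}
\item[(a)] $\lambda$ is $\sigma$-stable in $\KD(\kappa')\cap\KN(\kappa')$ for every $\kappa'\in(0,\kappa]$;
\item[(b)] $\lambda$ is $\sigma$-stable in ${\mathfrak F}_\epsilon$;
\item[(c)] $\omega(\W|\varphi|_m,t)=O(\sigma(t))$ as $t\to0$ for every eigenfunction $\varphi$ of $\lambda$.
\end{itemize}
\end{itemize}
\end{thm}

Below $\varphi$ is an eigenfunction of $\lambda$ with $\|\varphi\|_2=1$. The constants $c$ may depend on all the fixed data, but not on $\tO$ or $t$.

\begin{lem}\label{lower}
Let $\kappa'\le\kappa$, $\tO\in\K(\kappa')$, $\tO\subset\Om$ and $G=\Om\setminus\tO$. If $|G|<c^{-1}$, then
$$
\int_G|\varphi|_m^2\le\left\{\begin{array}{ll}c\,\Delta[\tO]&\mbox{in the Dirichlet case,}\\[3pt]c\,\Delta[\tO]+c\int_G|\varphi|_{m-1}^2&\mbox{in the Neumann case.}\end{array}\right.
$$
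\end{lem}

{\bf Proof.} Let $t=|G|$ and $b(u,v)=Q(u,v)-\lambda(u,v)$. We use the results of Section 4 with $\kappa'$ in place of $\kappa$.

{\it Dirichlet case.} Here $\tilde V\subset V$. Let $y$ be the $a$-orthogonal projection of $\varphi$ onto $\tilde V$, and $z=\varphi-y$. For $f\in L^2$ we have $(z,f)=a(z,Rf)=a(z,Rf-TRf)$. Hence, by (\ref{TS}) and (\ref{small}),
$$
\|z\|_2^2\le ct^\gamma\|z\|_a^2 .
$$
Since $b(\varphi,\cdot)=0$ on $V$, we have $b(y,v)=(1+\lambda)(z,v)$ for $v\in\tilde V$. By (\ref{resid}), the function $w=y-\tilde Py$ satisfies $\|w\|_a\le c\|z\|_2$. Also $b(y,y)=b(z,z)$. Therefore, for small $t$,
$$
b(\tilde Py,\tilde Py)=b(z,z)-b(w,w)\ge\|z\|_a^2-c\|z\|_2^2\ge\tfrac12\|z\|_a^2 .
$$
The left-hand side is at most $\Delta[\tO]\|y\|_2^2\le(1+\lambda)\Delta[\tO]$. Finally $|z|_m=|\varphi|_m$ a.e.\ on $G$, and we conclude by (\ref{coerc}).

{\it Neumann case.} Let $y=\varphi|_{\tO}$ and $e=\int_G|\varphi|_m^2$. Since $b(\varphi,\varphi)=0$,
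\begin{equation}\label{by}
\sum_i(\tilde\lambda_i-\lambda)(y,\tilde\varphi_i)^2=b(y,y)\le-\theta^{-1}\int_G|\nabla^m\varphi|^2+\lambda\int_G\varphi^2 .
\end{equation}
In the sum, the terms with $i>\max J$ are non-negative, and those with $i\in J$ add up to at least $-\Delta[\tO]$. Let $i<\min J$. Since $b(\varphi,S\tilde\varphi_i)=0$,
$$
|(\tilde\lambda_i-\lambda)(y,\tilde\varphi_i)|^2=|b(y,\tilde\varphi_i)|^2\le c\,e\int_G|\tilde E\tilde\varphi_i|_m^2\le c\,e\,t^\gamma ,
$$
by Lemma~\ref{ext} and (\ref{small}) applied in $\tO$. By (\ref{gap}) these terms add up to at least $-c\,e\,t^\gamma$. Hence (\ref{by}) gives $e\le c\Delta[\tO]+c\int_G|\varphi|_{m-1}^2+c\,t^\gamma e$, and for small $t$ the last term is absorbed. \hfill$\Box$

\begin{lem}\label{level}
Let $h=\W f$ and let $\sigma_1\ge0$ be concave and non-decreasing. If $\int_Gh^2\le\sigma_1(|G|)$ for all finite unions $G$ of Whitney cubes of $\Om$, then $\omega(h,t)\le2\sigma_1(t)$ for all $t>0$.
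\end{lem}

{\bf Proof.} The hypothesis extends to countable unions, and so to the level sets of $h$. Let $s=h^*(t)$. Since $|\{h>s\}|\le t$, we have $\int_{h>s}h^2\le\sigma_1(t)$. If $0<s'<s$, then $t'=|\{h>s'\}|>t$, and so $s'^2\le\sigma_1(t')/t'\le\sigma_1(t)/t$. Hence $\omega(h,t)\le\int_{h>s}h^2+s^2t\le2\sigma_1(t)$. \hfill$\Box$\\

{\bf Proof of Theorem~\ref{char}.} The `if' part of (i) and the implication (c)$\Rightarrow$(a) follow from Theorem~\ref{main}. The implication (a)$\Rightarrow$(b) holds because the maps $\Phi$ are uniformly bi-Lipschitz. We prove the remaining implications in three steps. Note that $t\le c\,\sigma(t)$ for $t\le1$.

{\it Step 1: statement (i), Dirichlet case.} Let $G$ be a finite union of Whitney cubes of $\Om$. We claim that $\Om\setminus G\in\KD(\kappa')$ with $\kappa'=\kappa'(N,\kappa)$. Indeed, let $x\in G$ and $d=\dist(x,\R^N\setminus\Om)$. If $r\le2d$, the Whitney cube containing $x$ fills a fixed proportion of $B(x,r)$. If $r>2d$, then $B(x,r)$ contains a ball of radius $r/2$ centred outside $\Om$. This proves the claim.

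By Lemma~\ref{lower}, $\int_G(\W|\varphi|_m)^2=\int_G|\varphi|_m^2\le c\,\sigma(|G|)$ when $|G|$ is small. After enlarging $c$, this holds for all $G$. Now apply Lemma~\ref{level}.

{\it Step 2: statement (i), Neumann case.} Let $t$ be small. Choose a finite union $U\subset\Om$ of closed dyadic cubes with $|U|\le t$ and $\int_U|\varphi|_m^2\ge\frac12\omega(|\varphi|_m,t)$. Divide $U$ into cubes of side $8\rho$, and let $G$ be the union of the concentric closed balls of radius $\rho$, which we call holes. As $\rho\to0$, $\chi_G$ converges weakly$^*$ to a fixed positive multiple of $\chi_U$. So, for small $\rho$,
\begin{equation}\label{holes}
\omega(|\varphi|_m,t)\le C\int_G|\varphi|_m^2 .
\end{equation}

We check that $\tO=\Om\setminus G$ belongs to $\KN(\kappa')$ with $\kappa'=\kappa'(N,\kappa)$. The doubled holes are disjoint and lie in $\Om$. Since $N\ge2$, each $f\in W^{1,1}(\tO)$ has an extension $\hat f\in W^{1,1}(\Om)$ such that the integral of $|\nabla\hat f|$ over each hole is at most $C$ times the integral of $|\nabla f|$ over the surrounding annulus. Let $B=B(x,r)$ with $x\in\tO$.

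Suppose first that $r\le\rho/C$. If $\kappa^{-1}B$ meets no hole, we use (\ref{N}) for $\Om$. Otherwise $B$ and a fixed large multiple of it lie in one doubled hole, and we use (\ref{N}) for the exterior of a ball.

Suppose now that $r>\rho/C$. Then (\ref{N}) for $\hat f$ gives
$$
\int_{\tO\cap B}|f-\av{\hat f}{\Om\cap B}|\le\frac r\kappa\int_{\Om\cap\kappa^{-1}B}|\nabla\hat f|\le Cr\int_{\tO\cap CB}|\nabla f|.
$$
The density bound follows from the previous case if $r\le6\rho$. If $r>6\rho$, the double of each hole meeting $\frac12B$ lies in $B$, and so $|\tO\cap B|\ge\frac12|\Om\cap\frac12B|$.

By (\ref{holes}) and Lemma~\ref{lower},
$$
\omega(|\varphi|_m,t)\le c\,\sigma(t)+c\,\omega(|\varphi|_{m-1},t).
$$
By (\ref{int1}) and Lemma~\ref{basic}~(i), $\omega(|\varphi|_{m-1},t)\le C_rt+Cr^2\omega(|\varphi|_m,t)$. Choosing $r$ small, we obtain $\omega(|\varphi|_m,t)\le c\,\sigma(t)$.

{\it Step 3: (b) implies (c).} Cover $\partial\Om$ by finitely many open cylinders, in the triple of each of which, in suitable coordinates, $\Om=\{x_N<g(\bar x)\}$. Here $g$ is Lipschitz and its graph stays within the height of the original cylinder. Let $G_0$ be a finite union of Whitney cubes $K$, with $|G_0|$ small. Every such $K$ lies in one of the cylinders, and by splitting the family we may assume that all of them lie in the same one. Let $(\bar x_K,x_{K,N})$ be the centre of $K$. There is $L$, depending only on $\Om$, such that $|\bar x-\bar x_K|\le L\ell_K$ and $g(\bar x)-x_N\le L\ell_K$ on $K$. We set
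$$
w(\bar x)=\max_K\Big(2L\ell_K-\frac\epsilon2|\bar x-\bar x_K|\Big)^+,\qquad\Phi(x)=x-w(\bar x)\chi(x_N)e_N,
$$
where $\chi$ is a fixed cut-off, equal to $1$ on the height of the cylinder and supported in its double. If $|G_0|$ is small, then $\tO=\Phi(\Om)\in{\mathfrak F}_\epsilon$. Moreover $G=\Om\setminus\tO=\{g-w\le x_N<g\}$ contains $G_0$, and $|G|=\int w\,d\bar x\le c|G_0|$.

In the Dirichlet case, Lemmas~\ref{lower} and \ref{level} give (c) as in Step 1. In the Neumann case, Lemmas~\ref{lower} and \ref{basic}~(iii) give
$$
\int_{G_0}|\varphi|_m^2\le c\,\sigma(|G_0|)+c\,\omega(\W|\varphi|_{m-1},|G_0|),
$$
and after enlarging $c$ this holds for all $G_0$. The right-hand side is concave in $|G_0|$. So Lemma~\ref{level} yields
$$
\omega(\W|\varphi|_m,t)\le c\,\sigma(t)+c\,\omega(\W|\varphi|_{m-1},t).
$$
The last term is absorbed by means of (\ref{int2}), as in Step 2. \hfill$\Box$

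\begin{corol}\label{iff}
Let the coefficients be uniformly H\"older continuous in $\Om$, let $2<p\le\infty$ and $\sigma(t)=t^{1-2/p}$. Then $\lambda$ is $\sigma$-stable in every class $\K(\kappa')$ if and only if its eigenfunctions satisfy (\ref{cond}). If $\Om$ is Lipschitz, this is also equivalent to $\sigma$-stability in ${\mathfrak F}_\epsilon$.
\end{corol}

{\bf Proof.} We use the interior Schauder estimate for equations in divergence form with H\"older continuous coefficients (see \cite{adn}): the $C^m$ norm of a solution on a cube is bounded by its $W^{m,2}$ norm on a larger cube and the supremum of the right-hand side. Apply it, after rescaling, to $\varphi-P$ on $\frac65K$, where $P$ has degree less than $m$ and $D^\alpha(\varphi-P)$ has mean value zero on $\frac65K$ for $|\alpha|<m$. We get $\sup_K|\varphi|_m^2\le c\av{|\varphi|_m^2}{\frac65K}$ for every Whitney cube $K$. Since $\frac65K$ is covered by boundedly many Whitney cubes of comparable size,
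\begin{equation}\label{schauder}
|\varphi|_m\le c\,\M\W|\varphi|_m .
\end{equation}
By Lemma~\ref{basic}~(i), $\omega(|\varphi|_m,t)$ and $\omega(\W|\varphi|_m,t)$ are comparable. The statement now follows from Theorem~\ref{char}. \hfill$\Box$

\section{Open sets of class $C^1$ and $C^{1,\eta}$}

We shall use the following theorem of Dong and Kim, see \cite[\S2]{dk1} for Dirichlet and \cite[\S2]{dk2} for Neumann conditions. Let $\Om$ be bounded and of class $C^1$, let the coefficients be continuous on $\overline\Om$, and let $2\le p<\infty$. Then, for all sufficiently large $\mu$ and all $f_\alpha\in L^p(\Om)$, the solution $u\in V$ of
\begin{equation}\label{DK}
Q(u,v)+\mu(u,v)=\sum_{|\alpha|\le m}(f_\alpha,D^\alpha v),\qquad v\in V,
\end{equation}
belongs to $W^{m,p}_0(\Om)$, respectively $W^{m,p}(\Om)$, and $\||u|_m\|_p\le c\sum\|f_\alpha\|_p$. The threshold for $\mu$ and the ratio involved in the estimate depend on $\Om$ and on the coefficients only through $\theta$, the size of the charts, and the moduli of continuity of the normal and of the coefficients.

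\begin{thm}\label{smooth}
Let $\Om\in\K(\kappa)$ and let $\tO$ range over the open sets such that $(\Om,\tO)$ is admissible.
\begin{itemize}
\item[(i)] If $\Om$ is of class $C^1$ and the coefficients are continuous on $\overline\Om$, then (\ref{est}) holds for every $n$ and every $p<\infty$, for small $|\Om\sd\tO|$. Moreover (\ref{introunif}) holds, with a constant depending also on $\Om$, the coefficients and the exponent, with exponent $2m/N$ if $N>2m$ and with any exponent less than $1$ if $N\le2m$.
\item[(ii)] If $\Om$ is of class $C^{1,\eta}$ and the coefficients belong to $C^{0,\eta}(\overline\Om)$, where $0<\eta\le1$, then for every $n$
$$
|\lambda_n[\tO]-\lambda_n[\Om]|\le c_n|\Om\sd\tO|\qquad\mbox{if }|\Om\sd\tO|<c_n^{-1}.
$$
Here $c_n$ depends only on $n,N,m,\theta,\kappa,\eta$, the $C^{1,\eta}$ character of $\Om$ and the H\"older norms of the coefficients.
\end{itemize}
\end{thm}

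{\bf Proof.} (i) An eigenfunction $\varphi$ of $\lambda$ solves (\ref{DK}) with right-hand side $((\lambda+\mu)\varphi,v)$. Alternating the theorem of Dong and Kim with the Sobolev embedding, we get $\varphi\in W^{m,p}(\Om)$ for all $p<\infty$, and Corollary~\ref{weak} applies. Next, $u=Rf$ solves (\ref{DK}) with right-hand side $(f+(\mu-1)u,v)$. For $p$ as in (\ref{sob}) we have $W^{m,p'}(\Om)\subset L^2(\Om)$, so this functional can be represented by functions $f_\alpha\in L^p(\Om)$ with norms at most $c\|f\|_2$. Now apply Theorem~\ref{unif}.

(ii) Since $\Om$ contains a ball of controlled radius, $\lambda_n$ is bounded in terms of the stated data. By Corollary~\ref{weak} and (\ref{schauder}), it suffices to bound $\W|\varphi|_m$ for a normalized eigenfunction $\varphi$, in terms of its eigenvalue $\lambda$ and these data. Fix $p$ so large that $\eta'=\eta/2-(N+\eta)/p>0$. By (i), $\varphi$ is bounded in $W^{m,p}(\Om)$, and so $|\varphi|_{m-1}$ is bounded. It remains to prove that
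\begin{equation}\label{morrey}
\int_{B(x_0,r)}|\nabla^m\varphi|^2\le cr^N,\qquad x_0\in\partial\Om,\ r>0.
\end{equation}
We compare $\varphi$ with solutions in half-balls. The cut-off below is borrowed from the method described in \cite{dk2}, and the summation over scales from \cite{wang}.

Take $x_0=0$, $B_r=B(0,r)$ and $B_r^+=B_r\cap\{x_N>0\}$. In suitable coordinates, $\Om\cap B_{r_0}$ and $B_{r_0}^+$ coincide outside $\{|x_N|\le L|x|^{1+\eta}\}$. Put $Z=\{|x_N|\le2L|x|^{1+\eta}\}$, so that $|Z\cap B_r|\le cr^{N+\eta}$. For $r\le r_0$ we define a function $U$, a space $Y_r$ and a map $z\mapsto\hat z$ as follows.

In the Neumann case, $U=E\varphi$, $Y_r$ is the space of restrictions of $W^{m,2}_0(B_r)$ to $B_r^+$, and $\hat z\in W^{m,2}_0(B_r)$ is the usual extension of $z\in Y_r$ by higher order reflection.

In the Dirichlet case, let $\chi$ be smooth, $\chi=0$ on $(-\infty,3/2]$ and $\chi=1$ on $[2,\infty)$. We set $\zeta(x)=\chi(x_N/(L|x|^{1+\eta}))$, $U=\zeta\varphi$, $Y_r=W^{m,2}_0(B_r^+)$ and $\hat z=\zeta z\in W^{m,2}_0(\Om\cap B_r)$. We have $|\nabla^j\zeta|\le c|x|^{-j(1+\eta)}$. On the support of $\nabla\zeta$, the distances to $\partial\Om$ and to $\{x_N=0\}$ are both at most $c|x|^{1+\eta}$. So Hardy's inequality applies to $\zeta\varphi$ and to $\zeta z$.

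In both cases $\|U\|_{W^{m,p}(B^+_{r_0})}\le c$ and $\|\nabla^m\hat z\|_2\le c\|\nabla^mz\|_2$, while $U=\varphi$ and $\hat z=z$ on $B_r^+\setminus Z$. Let $Q_0$ be the form on the half-space with the constant coefficients $A_{\alpha\beta}(0)$. Write
$$
Q_0(U,z)=\big(Q_0(U,z)-Q(\varphi,\hat z)\big)+\lambda(\varphi,\hat z).
$$
We estimate the bracket separately on $Z$ and outside $Z$. H\"older's inequality gives, for $z\in Y_r$,
$$
|Q_0(U,z)|\le c\left(r^{(N+\eta)(\frac12-\frac1p)}+(r^\eta+r^m)r^{\frac N2-\frac Np}\right)\|\nabla^mz\|_2\le cr^{\frac N2+\eta'}\|\nabla^mz\|_2 .
$$

Let $r_k=2^{-k}r_0$, and let $z_k\in Y_{r_k}$ solve $Q_0(z_k,z)=Q_0(U,z)$ for all $z\in Y_{r_k}$. Then $\|\nabla^mz_k\|_2\le cr_k^{N/2+\eta'}$. The function $v_k=U-z_k$ solves the homogeneous constant coefficient equation in $B^+_{r_k}$, with homogeneous Dirichlet or Neumann conditions on the flat part of the boundary. Any such solution $v$ in $B_r^+$ satisfies the classical estimate (see \cite[\S9]{agmon})
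$$
\sup_{B^+_{r/2}}|\nabla^mv|\le cr^{-N/2}\|\nabla^mv\|_{L^2(B_r^+)}.
$$
We apply it to $v_0$ and to $v_{k+1}-v_k=z_k-z_{k+1}$. This gives $|\nabla^mv_0|\le c$ in $B^+_{r_1}$ and $|\nabla^m(v_{k+1}-v_k)|\le cr_k^{\eta'}$ in $B^+_{r_{k+2}}$. Summing, $|\nabla^mv_k|\le c$ in $B^+_{r_{k+1}}$, uniformly in $k$. Hence $\int_{B^+_{r_{k+1}}}|\nabla^mU|^2\le cr_k^N$. Since also $\int_{Z\cap B_r}|\nabla^m\varphi|^2\le cr^{N+2\eta'}$, inequality (\ref{morrey}) follows. \hfill$\Box$

\section{Two examples}

Both examples concern the Dirichlet Laplacian in the plane.

We first return to the circular sector $\Om$ of radius $1$ and angle $\Theta\in(\pi,2\pi)$ studied in \cite[\S5]{bl}. Its eigenfunctions are
$$
J_\nu(\rho\sqrt\lambda)\sin\nu\vartheta,\qquad\nu=k\pi/\Theta,\quad k\in{\mathbb N}.
$$
For $k=1$ we have $\nu<1$, and the gradient is of exact order $\rho^{\nu-1}$ at the vertex. It therefore belongs to $L^{p,\infty}$ but not to $L^p$ for $p=2/(1-\nu)$. The general estimate of \cite{bl} gives every exponent smaller than $\nu$ for $\lambda_1$. Corollary~\ref{iff} gives the exponent $\nu$ itself for all admissible perturbations, and shows that it is the best one. If all the eigenfunctions of an eigenvalue have $k\ge2$, then their gradients are bounded. That eigenvalue satisfies (\ref{est}) with exponent $1$, although $\nabla\varphi_1$ is unbounded.

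The second example shows that the density condition on $\tO$ cannot be replaced by a uniform H\"older condition on its boundary. Let $\Om=(-1,1)\times(0,1)$, so that $\varphi_1=\sqrt2\cos(\pi x_1/2)\sin\pi x_2$ has a bounded gradient. For fixed $0<\eta<1$ and small $\epsilon$ put
$$
\tO=\{x\in\Om:\ x_2>\epsilon-|x_1|^\eta\}.
$$
These sets are uniformly of class $C^{0,\eta}$, and $|\Om\setminus\tO|\le2\epsilon^{1+1/\eta}$. Write $\tilde\varphi_1=s\varphi_1+z$ with $(z,\varphi_1)=0$. Then
$$
\tilde\lambda_1-\lambda_1=\|\nabla z\|_2^2-\lambda_1\|z\|_2^2\ge(1-\lambda_1/\lambda_2)\|\nabla z\|_2^2 .
$$
If $|s|\le1/2$, then $\|z\|_2^2\ge3/4$ and the right-hand side is bounded below by a positive constant. Otherwise we use that $z=-s\varphi_1$ on the segment $I=\{0\}\times(0,\epsilon)$ and $z=0$ for $x_2=0$. The trace inequality in the square $(0,\epsilon)^2$ gives $\|\nabla z\|_2^2\ge c^{-1}\epsilon^{-1}\int_Iz^2\ge c^{-1}\epsilon^2$. In both cases
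$$
\lambda_1[\tO]-\lambda_1[\Om]\ge c^{-1}|\Om\sd\tO|^{\frac{2\eta}{1+\eta}},
$$
and the exponent is smaller than $1$. Thus Corollary~\ref{weak} fails in each of the H\"older classes $C^{0,\eta}$ with $\eta<1$.

\end{document}
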